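# Strongly meager sets via closed sets and linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bartoszyński and Shelah that, for every regular uncountable κ, it is consistent with MA$_{<\kappa}$ that the strongly meager sets are exactly the sets of size less than κ. Beyond textbook forcing, the proof uses only the kernel of a linear map and one pigeonhole lemma about closed sets. The same lemma yields their companion theorem on strong measure zero sets.

## 1. Introduction

We regard $2^\omega$ as a vector space over $\mathbb F_2$, with the usual product measure. Let $\mathcal M$ and $\mathcal N$ be the meager and null ideals, and let $\mathfrak c=2^{\aleph_0}$. A set $X\subseteq2^\omega$ is *strongly meager* if $X+H\ne2^\omega$ for every $H\in\mathcal N$. Write $\mathcal{SM}$ for the family of these sets, and $\mathcal{SN}$ for the family of strong measure zero sets.

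Carlson [4] proved that consistently all strongly meager sets are countable. Pawlikowski [10] extended this to finite support iterations of posets with precaliber $\aleph_1$. Under CH, on the other hand, $\mathcal{SM}$ is not even an ideal [1]. Generalizing Carlson's argument, Bartoszyński and Shelah [2] proved the following.

**Theorem A.** *Let $\kappa$ be regular and uncountable. In some ccc forcing extension, $\mathrm{MA}_{<\kappa}$ holds,*
$$\mathcal{SM}=[2^\omega]^{<\kappa},\qquad\text{and}\qquad \operatorname{add}(\mathcal{SM})=\operatorname{add}(\mathcal M)=\kappa .$$
*In particular, it is consistent that $\mathcal{SM}$ is an ideal and $\operatorname{add}(\mathcal{SM})=\operatorname{add}(\mathcal M)>\aleph_1$.*

Their paper also contains a companion result.

**Theorem B.** *It is consistent that $\operatorname{non}(\mathcal{SN})=\mathfrak c>\mathfrak d=\aleph_1$ and that there is a strong measure zero set of size $\mathfrak c$.*

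### What is new

The simplest earlier proof of Theorem A that I know is the one in [2]. It takes the standard iteration for $\mathrm{MA}_{<\kappa}$ and Carlson's null set built from a Cohen real, and applies three separate tools:

1. Lorentz's covering theorem [9], which is quoted;
2. a Δ-system and amalgamation argument for suitably normalized conditions in a tail of the iteration;
3. the preservation theorems for unbounded families, which are quoted to obtain $\operatorname{add}(\mathcal M)\le\kappa$.

We keep the iteration and the null set. We replace the first tool by the fact that a linear map can be prescribed freely on independent vectors (Lemma 1). We replace the second and third together by a single observation (Lemma 2): *a closed set that contains κ points of an old set contains an old subset of it of size κ.* Both lemmas are proved in full. The proof of Theorem A uses no covering estimate, Δ-system, precaliber or tail forcing.

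In [2], Theorem B is proved by an unrelated method, which quotes the properness, $\aleph_2$-cc and $\omega^\omega$-bounding of a countable support product. Section 4 derives it from Lemma 2 instead.

The ingredients have classical ancestors. Lemma 1 is the syndrome construction behind Hamming codes [6]. The case division in Lemma 2 is familiar from preservation arguments for finite support iterations, as in [7]. The contribution here is that these two elementary statements suffice.

### Conventions

Given a finite support iteration $(P_\alpha,\dot Q_\alpha:\alpha<\lambda)$ of ccc posets and a generic filter $G$, write $G_\alpha=G\cap P_\alpha$ and $V_\alpha=V[G_\alpha]$. Let $Q_\alpha\in V_\alpha$ be the $\alpha$-th iterand. We argue in $V_\lambda$ unless we say otherwise. We use the following textbook facts [8, Chapters II, VII, VIII].

* **(F1)** Cardinals and cofinalities are preserved. If $\nu$ is an infinite cardinal and $\operatorname{cf}\beta>\nu$, then every subset of $\nu$ in $V_\beta$ lies in some $V_\gamma$ with $\gamma<\beta$. Hence so does every set of at most $\nu$ reals in $V_\beta$.
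* **(F2)** Cohen forcing adds a generic filter for every countable poset of the ground model. A Cohen real avoids every closed nowhere dense set coded in the ground model.
* **(F3)** $\mathrm{MA}_{<\kappa}$ follows from its restriction to posets of size less than $\kappa$. It implies $\operatorname{add}(\mathcal N)\ge\kappa$ and $\operatorname{add}(\mathcal M)\ge\kappa$.

## 2. Two lemmas

**Lemma 1.** *For every infinite $Y\subseteq2^\omega$ and every $n$, there are a finite $Y_0\subseteq Y$ and a clopen set $C$ of measure $2^{-n}$ such that $Y_0+C=2^\omega$.*

*Proof.* Choose $k$ so that $\{y{\restriction}k:y\in Y\}$ has at least $2^{2^n}$ elements. Its span has dimension at least $2^n$, so there are $y_v\in Y$, indexed by $v\in\mathbb F_2^n$, whose restrictions to $k$ are linearly independent. Take a linear map $L:\mathbb F_2^k\to\mathbb F_2^n$ with $L(y_v{\restriction}k)=v$ for all $v$, and put
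$$C=\{x\in2^\omega:L(x{\restriction}k)=0\}.$$
Since $L$ is onto, $C$ has measure $2^{-n}$. Every $z\in2^\omega$ lies in $y_v+C$ for $v=L(z{\restriction}k)$. ∎

The equality $Y_0+C=2^\omega$ depends only on the first $k$ coordinates, so it remains true in every extension.

**Lemma 2.** *Consider any finite support ccc iteration of length $\lambda$, and let $\theta$ be regular and uncountable. Let $X\in V_\alpha$ be a subset of $2^\omega$, and let $F$ be a closed subset of $2^\omega$ in $V_\lambda$ with $|X\cap F|\ge\theta$. Let $\beta\ge\alpha$ be least such that some $A\subseteq X\cap F$ of size $\theta$ belongs to $V_\beta$. Then either $\beta=\alpha$, or $\beta=\gamma+1$ with $|Q_\gamma|\ge\theta$.*

*Proof.* Suppose $\beta>\alpha$. Call a set *earlier* if it belongs to $V_\gamma$ for some $\gamma\in[\alpha,\beta)$. By minimality, earlier subsets of $X\cap F$ have size less than $\theta$. By regularity, fewer than $\theta$ of them cannot cover $A$. We produce such a cover in each of the three cases to be excluded.

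*Case 1: $\beta=\gamma+1$ and $|Q_\gamma|<\theta$.* Take a $Q_\gamma$-name $\dot A\in V_\gamma$ for $A$. Then $A$ is the union of the earlier sets $\{x\in X:q\Vdash\check x\in\dot A\}$, where $q$ ranges over the generic filter on $Q_\gamma$.

*Case 2: $\operatorname{cf}\beta=\omega$.* Enumerate $X=\{x_i:i<\nu\}$ in $V_\alpha$, and take a $P_\beta$-name $\dot I\in V$ for $\{i:x_i\in A\}$. For $\alpha\le\gamma<\beta$, the set
$$A_\gamma=\{x_i:\exists p\in G_\gamma\ \ p\Vdash_{P_\beta}i\in\dot I\}$$
is a subset of $A$ and belongs to $V_\gamma$. Supports are finite, so $G_\beta=\bigcup_{\gamma<\beta}G_\gamma$. Thus $A=\bigcup_nA_{\gamma_n}$ for any sequence $(\gamma_n)$ cofinal in $[\alpha,\beta)$.

*Case 3: $\operatorname{cf}\beta>\omega$.* In $V_\beta$, choose a countable dense subset $D$ of $A$. By (F1), $D$ is earlier. Membership in the closure $\overline D$ is absolute, so $X\cap\overline D$ is earlier too. Since $F$ is closed,
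$$A\subseteq X\cap\overline D\subseteq X\cap F.\qquad∎$$

## 3. Proof of Theorem A

Fix a regular $\lambda>\kappa$ with $\lambda^{<\kappa}=\lambda$, for example $\lambda=(2^\kappa)^+$. Use the standard finite support iteration of length $\lambda$ for $\mathrm{MA}_{<\kappa}$:

* At each even stage $\xi$, add a Cohen real $c_\xi\in2^\omega$.
* At odd stages, run through all nice names for partial orders on ordinals below $\kappa$, each cofinally often. Force with the named order if it is ccc at that stage, and trivially otherwise.

A ccc order on an ordinal below $\kappa$ in $V_\lambda$, together with fewer than $\kappa$ dense sets, appears at an intermediate stage by (F1). It is ccc in all later models, so it is subsequently forced with. Hence $V_\lambda\models\mathrm{MA}_{<\kappa}$.

Every iterand has size less than $\kappa$, so Lemma 2 gives:

> **(∗)** If $X\in V_\alpha$ and a closed set $F$ contains $\kappa$ points of $X$, then some $Y\subseteq X\cap F$ of size $\kappa$ belongs to $V_\alpha$.

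**Sets of size less than κ are strongly meager.** If $|X|<\kappa$ and $H$ is null, then $X+H$ is null by (F3).

**No other set is strongly meager.** Since $\mathcal{SM}$ is closed under subsets, it suffices to treat a set $X$ of size $\kappa$. By (F1), $X\in V_\alpha$ for some even $\alpha<\lambda$.

Consider the countable poset of finite sequences of clopen sets whose $n$-th term has measure $2^{-n}$, ordered by extension. By (F2), there is a sequence $(C_n)_{n<\omega}$ generic for this poset over $V_\alpha$. The set
$$H=\bigcap_m\bigcup_{n\ge m}C_n$$
is null. We claim that $X+H=2^\omega$.

Suppose $z\notin X+H$. Then $X$ is covered by the closed sets
$$F_m=\{x:\ z+x\notin C_n\text{ for all }n\ge m\},\qquad m<\omega .$$
Some $F_m$ contains $\kappa$ points of $X$. By (∗), it has an infinite subset $Y\in V_\alpha$. Thus $z\notin Y+C_n$ for all $n\ge m$.

Now apply Lemma 1 to $Y$ in $V_\alpha$. Every condition can be extended to some length $n\ge m$ and then followed by a clopen set $C$ with $Y_0+C=2^\omega$ for a finite $Y_0\subseteq Y$. By genericity, $Y+C_n=2^\omega$ for some $n\ge m$. This is a contradiction.

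Hence $\mathcal{SM}=[2^\omega]^{<\kappa}$. As $\kappa$ is regular and $\kappa\le\mathfrak c$, this is an ideal of additivity $\kappa$.

**The additivity of $\mathcal M$ is κ.** By (F3), it suffices to find a nonmeager set of size $\kappa$. Take
$$E=\{c_\xi:\xi<\kappa\text{ even}\}\in V_\kappa .$$
If $E$ were meager, some closed nowhere dense set would contain $\kappa$ of its points. By (∗), $E$ would have a nowhere dense subset $Y\in V_\kappa$ of size $\kappa$. The closure of $Y$ is coded by a real of $V_\kappa$, hence by a real of some $V_\gamma$ with $\gamma<\kappa$. By (F2) it contains no $c_\xi$ with $\xi\ge\gamma$. So $|Y|<\kappa$, a contradiction. ∎

## 4. Proof of Theorem B

The idea of obtaining strong measure zero sets from the Cohen reals of a finite support iteration goes back to Pawlikowski [10]; see [3] for later developments. I claim no novelty for the type of model used below. The point is that Lemma 2 gives a short, complete verification. Unlike the extension in [2], this one adds unbounded reals, which the statement of the theorem permits.

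Fix any cardinal $\kappa=\kappa^{\aleph_0}>\aleph_1$. Iterate with finite support for $\lambda=\kappa\cdot\omega_1$ steps (ordinal product). Add a Cohen real $c_\xi$ at each even stage $\xi$, and a Hechler dominating real at each odd stage. All iterands are σ-centered.

Counting nice names gives $\mathfrak c=\kappa$ in both $V_\kappa$ and $V_\lambda$. By (F1), the Hechler reals from a cofinal set of $\omega_1$ stages form a dominating family. So $\mathfrak d=\aleph_1$ in $V_\lambda$.

Given $f:\omega\to\omega\setminus\{0\}$, cut each $c\in2^\omega$ into consecutive blocks $c[0],c[1],\dots$ of lengths $f(0),f(1),\dots$. Say that $c$ *catches* $x$ if some $c[n]$ is an initial segment of $x$. Borel's definition says that $X\in\mathcal{SN}$ exactly when, for every $f$, a single $c$ catches all points of $X$. (As recalled in [2], this is equivalent to "$X+M\ne2^\omega$ for all meager $M$" by [5].)

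Fix $f$, and an even $\alpha\in[\kappa,\lambda)$ with $f\in V_\alpha$. By genericity, $c_\alpha$ catches every real of $V_\alpha$. Since $f$ was arbitrary, $2^\omega\cap V_\kappa$ is a strong measure zero set of size $\mathfrak c$.

It remains to catch all points of an arbitrary set $X$ of size less than $\kappa$. Put
$$\theta=(|X|+\aleph_0)^+\le\kappa,\qquad\delta=\alpha+\theta<\lambda,\qquad E=\{c_\xi:\alpha\le\xi<\delta,\ \xi\text{ even}\}\in V_\delta .$$
Call $A\subseteq2^\omega$ *thin* if, for every $n$, the set $\{c[n]:c\in A\}$ omits some string of length $f(n)$. Thin sets are nowhere dense, and their subsets and closures are thin.

Suppose no member of $E$ catches all of $X$. Since $|X|<\theta$ and $\theta$ is regular, there are $\theta$ members of $E$ that fail to catch the same $x\in X$. They form a thin set, because their $n$-th blocks omit $x{\restriction}f(n)$. Let $\beta\ge\delta$ be least such that some thin $A\subseteq E$ of size $\theta$ belongs to $V_\beta$.

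We have $\beta\ne\delta$. Otherwise the nowhere dense set $\overline A$ would be coded in some $V_\gamma$ with $\gamma<\delta$. It would then omit every $c_\xi$ with $\xi\ge\gamma$, giving $|A|<\theta$.

Apply Lemma 2 to $E\in V_\delta$ and the closed set $\overline A$. All subsets of $\overline A$ are thin, so the least stage in that lemma is our $\beta$. Hence $\beta=\gamma+1$ for some $\gamma\ge\delta$.

In $V_\gamma$, write $Q_\gamma=\bigcup_{i<\omega}R_i$ with each $R_i$ centered. Choose a name $\dot A$ for $A$ that is forced to be thin, and put
$$A_i=\{c\in E:\exists q\in R_i\ \ q\Vdash\check c\in\dot A\}\in V_\gamma .$$
Each $A_i$ is thin. Otherwise, for some $n$, finitely many of its members would realize every possible $n$-th block, and a common extension of their witnessing conditions would force $\dot A$ not to be thin.

By the minimality of $\beta$, each $A_i$ has size less than $\theta$. But $A\subseteq\bigcup_iA_i$, a contradiction.

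Thus every set of size less than $\kappa$ has strong measure zero, and $\operatorname{non}(\mathcal{SN})=\kappa=\mathfrak c$. ∎
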